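\documentclass[10pt,a4paper]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\HS}{\mathrm{HS}}
\numberwithin{equation}{section}

\title{Random matrices that preserve polynomial ensembles, and universality of the Meijer G-kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kuijlaars and Stivigny proved that multiplication by a complex Ginibre matrix maps polynomial ensembles to polynomial ensembles, and asked which other random matrices do so. We determine all of them, with no assumption of invariance, regularity or integrability. They are governed by totally positive measures on the half-line. We also prove that the product of two independent invariant polynomial ensembles is a polynomial ensemble if and only if one factor is of derivative type, and that this fails for three factors. Finally, we prove that the Meijer G-kernel describes the hard edge of every fixed-length product of independent matrices with i.i.d.\ complex entries, provided only that the entries have finite variance and do not lie on a line.
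\end{abstract}

\section{Introduction}

\subsection{Products of Ginibre matrices}

Let $G_1,\dots,G_M$ be independent complex Ginibre matrices, that is, matrices with independent standard complex Gaussian entries. Let $G_j$ have size $(n+\nu_j)\times(n+\nu_{j-1})$, where $\nu_0=0$ and $\nu_j\ge0$. Akemann, Ipsen and Kieburg \cite{AIK} found that the squared singular values of $G_M\cdots G_1$ have a density of the form
\begin{equation}\label{PE}
\frac1{Z_n}\,\Delta(x)\det[f_k(x_j)]_{j,k=1}^n,\qquad x\in(0,\infty)^n,
\end{equation}
where $\Delta(x)=\prod_{j<k}(x_k-x_j)$. Any probability density of this form is called a \textbf{polynomial ensemble} with weights $f_1,\dots,f_n$.

\subsection{Polynomial ensembles}

The main theorem of Kuijlaars and Stivigny \cite[Theorem 2.1]{KS} explains this structure. If the squared singular values of $X$ form a polynomial ensemble and $G$ is an independent Ginibre matrix, then those of $GX$ form a polynomial ensemble too. In \cite[Remark 2.4]{KS} they ask what can take the place of $G$.

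Truncated unitary matrices can \cite{KKS}. More generally, Kieburg and K\"osters \cite{KK} showed that every bi-unitarily invariant polynomial ensemble of \emph{derivative type} can; see \cite{Kie} for rectangular matrices. F\"orster, Kieburg and K\"osters \cite{FKK} matched these ensembles with sufficiently smooth P\'olya frequency functions. All of these conditions are sufficient ones, and we know of no earlier converse.

Our first goal is a necessary and sufficient condition, valid for a completely arbitrary random matrix. This is Theorem \ref{thm:main}. Theorem \ref{thm:pair} then decides, for each individual pair of polynomial ensembles, whether the product is again one. Proposition \ref{prop:three} shows that the answer does not extend to three factors.

\subsection{Scaling limits at the hard edge}

Kuijlaars and Zhang \cite[Theorem 5.3]{KZ} proved that the correlation kernels $K_n$ of the Ginibre product satisfy
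\begin{equation}\label{KZ}
\lim_{n\to\infty}\frac1nK_n\Big(\frac xn,\frac yn\Big)=K_{\nu_1,\dots,\nu_M}(x,y)
\end{equation}
uniformly on compact subsets of $(0,\infty)^2$. The limit is the Meijer G-kernel
\[
K_{\nu_1,\dots,\nu_M}(x,y)=\frac1{(2\pi i)^2}\int_{-\frac12+i\R}ds\oint_\Sigma dt\,
\prod_{j=0}^M\frac{\Gamma(s+\nu_j+1)}{\Gamma(t+\nu_j+1)}\,\frac{\sin\pi s}{\sin\pi t}\,\frac{x^ty^{-s-1}}{s-t},
\]
where $\Sigma$ surrounds $[0,\infty)$ in $\operatorname{Re}t>-1/2$. It is conjectured in \cite{KS} that these kernels are universal. They have since been found in many exactly solvable models; see \cite{KKS} and the review \cite{AI}.

For a single matrix with i.i.d.\ entries, hard edge universality is due to Tao and Vu \cite{TV}. They assume centered entries with a large finite moment and, in the complex case, $\E\xi^2=0$. For non-Gaussian products, local universality of the complex eigenvalues is known under four-moment matching \cite{KOV}. We have found no corresponding result for the smallest singular values.

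Our second goal is to prove the conjecture for products of matrices with i.i.d.\ entries. Theorem \ref{thm:hard} covers all $M$ and all integers $\nu_j\geq0$. It needs only a finite variance, and allows any mean and any nondegenerate covariance of the real and imaginary parts. Thus it extends the limit theorem of \cite{TV} even when $M=1$, though it gives no rate of convergence.

\section{Transformation of Polynomial Ensembles}\label{sec:2}

In Sections \ref{sec:2} and \ref{sec:3} we fix $n\ge2$. An \emph{isometry} is a matrix $V$ with $V^*V=I$. A random Hermitian matrix is \emph{invariant} if unitary conjugation preserves its law. The \emph{pivots} of a positive definite $n\times n$ matrix are $\pi_k=d_k/d_{k-1}$, where $d_k$ is the $k$th leading principal minor and $d_0=1$.

For a measure or function $\omega$ on $(0,\infty)$ we put $\hat\omega(s)=\int x^s\omega(dx)$, and we write $\omega_x$ for the image of $\omega$ under multiplication by $x$. A \emph{P\'olya measure of order $n$} is a probability measure $\omega$ on $(0,\infty)$ with $\hat\omega(n-1)<\infty$ such that
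\[
\det[\omega_{x_k}(dy_j)]_{j,k=1}^n\ge0\ \text{ on }\{y_1<\dots<y_n\}\qquad\text{whenever }0<x_1<\dots<x_n .
\]
For a density $w$ this reads $\det[w(y_j/x_k)]\ge0$, the P\'olya frequency inequality for $t\mapsto w(e^t)$.

\begin{theorem}\label{thm:main}
Let $l\ge n$ and let $A$ be any complex random matrix with $l$ columns. The following are equivalent.
\begin{enumerate}
\item[\rm(a)] Whenever $X$ is an $l\times n$ random matrix, independent of $A$, whose squared singular values form a polynomial ensemble, those of $AX$ form a polynomial ensemble.
\item[\rm(b)] The matrix $V^*A^*AV$ has the same law for all deterministic $l\times n$ isometries $V$. It is almost surely positive definite, and its pivots are independent.
\end{enumerate}
In that case the law $\omega$ of the last pivot is a P\'olya measure of order $n$, it determines the law of $V^*A^*AV$, and the weights $f_k$ of $X$ are transformed into
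\begin{equation}\label{conv}
g_k(y)=(\omega\circledast f_k)(y)=\int_0^\infty f_k\Big(\frac yx\Big)\frac{\omega(dx)}x .
\end{equation}
Conversely, every P\'olya measure of order $n$ arises in this way from an $n\times n$ matrix $A$.
\end{theorem}

We use the spherical functions $\varphi_s$, which were brought to this subject in \cite{KK}. Their properties are collected in the appendix. We put
\[
a=\tfrac{n-1}2,\qquad \mathbf a=(a,\dots,a),\qquad \mathcal L=a+i\R .
\]
The following lemma generalizes \cite[Lemma 2.2]{KS}. Its factorization of the spherical transform is the mechanism of \cite{KK}, where Section 5 also gives a related probabilistic description of derivative type.

\begin{lemma}\label{lem:kernel}
Let $W$ be invariant and positive definite with independent pivots, and let $\omega$ be the law of $\pi_n$. Then $\omega$ is a P\'olya measure of order $n$ and determines the law of $W$. If $D=\diag(x)$ has distinct positive entries, the unordered eigenvalues of $D^{1/2}WD^{1/2}$ have the law
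\begin{equation}\label{kernel}
\mathcal K(x,dy)=\frac{\Delta(y)\det[\omega_{x_k}(dy_j)]}{n!\,c_\omega\,\Delta(x)},\qquad c_\omega=\prod_{j=0}^{n-1}\hat\omega(j).
\end{equation}
If $x$ is an independent polynomial ensemble with weights $f_k$, they form a polynomial ensemble with weights \eqref{conv}.
\end{lemma}

\begin{proof}
By \eqref{A1} and independence, $F(s)=\E\varphi_s(W)=\prod_k\E\,\pi_k^{s_k-(n-k)}$ on $\mathcal L^n$. The factors are finite because $0<F(\mathbf a)\le1$. Since $F$ is symmetric, they are proportional as functions on $\mathcal L$. By Fourier uniqueness the law of $\pi_k$ is proportional to $x^{n-k}\omega(dx)$. Hence $\hat\omega(n-1)<\infty$ and $F(s)=c_\omega^{-1}\prod_k\hat\omega(s_k)$, so $\omega$ determines the law of $W$.

The Andr\'eief identity gives
\begin{equation}\label{Ktr}
\int\varphi_s(y)\,\mathcal K(x,dy)=\varphi_s(x)\,c_\omega^{-1}\prod_{k=1}^n\hat\omega(s_k).
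\end{equation}
By \eqref{A2} this equals $\E\varphi_s(D^{1/2}WD^{1/2})$. Uniqueness of the spherical transform proves \eqref{kernel}. In particular $\mathcal K(x,\cdot)\geq0$, so $\omega$ is a P\'olya measure. The last assertion follows by integrating \eqref{kernel} against \eqref{PE}, again with the Andr\'eief identity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume (b). The common law of the matrices $V^*A^*AV$ is invariant, since $V$ may be replaced by $VU$ with $U$ unitary. Write $X=VD^{1/2}U$ in its singular value decomposition and condition on $X$. Lemma \ref{lem:kernel} then gives (a) and the assertions about $\omega$.

Now assume (a). Our test ensembles have bounded weights $f_k\ge0$, not almost everywhere zero, supported in compact intervals $I_1<\dots<I_n$ of $(0,\infty)$. Their ordered points have density proportional to $\Delta(x)\prod_kf_k(x_k)$, and we put $D=\diag(x)$. Let $V$ be a Haar distributed $l\times n$ isometry, independent of everything else, and let $W=V^*A^*AV$. This matrix is invariant. It is positive definite by (a) applied to $X=VD^{1/2}$.

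\medskip\noindent\emph{Step 1: the pivots of $W$ are independent.}
Let $F(s)=\E\varphi_s(W)$, and write $[s]_f=\det[\hat f_k(s_j)]$. By (a), \eqref{A2} and \eqref{A3}, there are weights $g_k$ and a constant $C\neq0$ with $[s]_g=CF(s)[s]_f$ on $\mathcal L^n$.

Take $2n$ distinct points $\sigma=(\sigma_1,\dots,\sigma_{n-1})$ and $t_0,\dots,t_n$ of $\mathcal L$. Let $t^{(j)}$ be $(t_0,\dots,t_n)$ with $t_j$ omitted. The Pl\"ucker relation $\sum_j(-1)^j[\sigma,t_j]_g[t^{(j)}]_g=0$ becomes
\begin{equation}\label{plucker}
\sum_{j=0}^n(-1)^jF(\sigma,t_j)F(t^{(j)})\,[\sigma,t_j]_f\,[t^{(j)}]_f=0 .
\end{equation}
This is a polynomial identity in the values of the $\hat f_k$ at the $2n$ points. For each $k$ the attainable vectors of values form a convex cone. The cone contains a basis of $\C^{2n}$, because distinct powers of $x$ are linearly independent on $I_k$. A polynomial that vanishes on all positive combinations of a basis is zero. Therefore \eqref{plucker} holds for arbitrary values.

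Assign to $(\hat f_1,\dots,\hat f_n)$ the unit vector $e_i$ at $\sigma_i$ and at $t_{i+1}$, for $1\le i\le n-1$, and the vector $e_n$ at $t_0$ and $t_1$. Only the terms $j=0,1$ survive, and we get
\[
F(\sigma,t_0)F(t_1,t_2,\dots,t_n)=F(\sigma,t_1)F(t_0,t_2,\dots,t_n).
\]
By continuity this holds for all points of $\mathcal L$. Setting $t_1=\dots=t_n=a$ and iterating, we find
\[
\frac{F(s)}{F(\mathbf a)}=\prod_{k=1}^n\frac{F(s_k,a,\dots,a)}{F(\mathbf a)} .
\]
By \eqref{A1}, the left side is the characteristic function of $(\log\pi_k)_k$ under the law of $W$ reweighted by $\prod_k\pi_k^{a-(n-k)}$. So the pivots are independent under the reweighted law. The weight is a product, so they are independent under the original law as well. Let $\omega$ and $\mathcal K$ be as in Lemma \ref{lem:kernel}.

\medskip\noindent\emph{Step 2: the isometry does not matter.}
Fix an isometry $V_0$ and put $W_0=V_0^*A^*AV_0$. Let $\mathcal K_0(x,\cdot)$ be the law of the unordered eigenvalues of $D^{1/2}W_0D^{1/2}$. Let $B=B_1\times\dots\times B_n$ be a product of compact intervals $B_1<\dots<B_n$, and choose $I_k$ strictly larger than $B_k$. We use only test weights with $f_k=1$ on $B_k$.

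Put $X=V_0D^{1/2}$ if $x\in B$, and $X=VD^{1/2}$ otherwise. By Lemma \ref{lem:kernel}, the law of the squared singular values of $AX$ is a positive multiple of
\[
c\,\Delta(y)\det[g_k(y_j)]\,dy+R,\qquad R=\int_B\big(\mathcal K_0(x,\cdot)-\mathcal K(x,\cdot)\big)\Delta(x)\,dx,
\]
where $g_k=\omega\circledast f_k$ and $c>0$. The point is that $R$ does not depend on $f$.

Identify determinants $\det[g_k(y_j)]$ with decomposable elements of $\Lambda^nL^1(0,\infty)$. Applying (a) with one choice of $f$ shows that $R=\Delta(y)\beta(y)\,dy$, where $\beta\in\Lambda^nE$ for some finite-dimensional space $E$. Applying it with any other choice shows that
\[
\gamma=c\,g_1\wedge\dots\wedge g_n+\beta
\]
is decomposable.

The map $f\mapsto\omega\circledast f$ is injective on compactly supported bounded functions, since $\hat f$ is entire and $\hat\omega\ne0$ near $a$. The weights are free on $I_k\setminus B_k$. So we can choose them successively to make $g_1,\dots,g_n$ linearly independent modulo $E$.

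Take linear functionals $\ell_k$ that vanish on $E$ and satisfy $\ell_k(g_j)=\delta_{jk}$. Contracting $\gamma$ with all $\ell_j$, $j\ne k$, kills $\beta$ (here $n\ge2$ is used) and gives $\pm cg_k$. Thus the $n$-plane of the decomposable vector $\gamma$ contains every $g_k$. It follows that $\gamma$, and hence $\beta$, is a multiple of $g_1\wedge\dots\wedge g_n$. Since $\beta\in\Lambda^nE$, this forces $\beta=0$.

So $R=0$ for every $B$. Both kernels are weakly continuous in $x$, hence $\mathcal K_0(x,\cdot)=\mathcal K(x,\cdot)$ for all $x_1<\dots<x_n$. In particular $\E e^{-\Tr DW_0}=\E e^{-\Tr DW}$. Replacing $V_0$ by $V_0U$ gives $\E e^{-\Tr PW_0}=\E e^{-\Tr PW}$ for $P=UDU^*$, and by continuity for all positive definite $P$. Thus $W_0$ has the law of $W$, and (b) is proved.

\medskip\noindent\emph{Step 3: existence.}
Let $\omega$ be a P\'olya measure of order $n$. Then \eqref{kernel} is nonnegative, and \eqref{Ktr} with $s_k=n-k$ shows that it has mass one. Let $W_x$ be an invariant matrix whose eigenvalues have this law. By \eqref{A1} and \eqref{Ktr} with $s_k=n-k+iu_k$, as $x\to(1,\dots,1)$,
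\[
\E\prod_k\pi_k(W_x)^{iu_k}\longrightarrow\prod_k\frac{\hat\omega(n-k+iu_k)}{\hat\omega(n-k)} .
\]
So the pivots converge in law to independent positive variables, the last of which has law $\omega$. Each diagonal entry of $W_x$ has the law of $\pi_1$, and $\det W_x=\prod_k\pi_k$. Hence the $W_x$ are tight in the open cone of positive definite matrices. If $W$ is a limit point in law, then $A=W^{1/2}$ satisfies (b).
\end{proof}

\begin{remark}
For an $(n+\nu)\times l$ Ginibre matrix, (b) is the Bartlett decomposition and $\omega(dx)=x^\nu e^{-x}dx/\nu!$. This recovers \cite[Theorem 2.1]{KS}. Step 1 is in the spirit of the classical description of linear maps that preserve decomposable vectors \cite{Wes}.
\end{remark}

\section{Products of Two and of Three Polynomial Ensembles}\label{sec:3}

Let $\mathcal Dw=-(xw)'$, in the sense of distributions, so that $\mathcal D$ multiplies $\hat w(s)$ by $s$. A polynomial ensemble is of \emph{derivative type} \cite{KK} if its weights span the same space as $w,\mathcal Dw,\dots,\mathcal D^{n-1}w$ for some $w$. By \eqref{A3}, this holds exactly when its spherical transform has the form $C\prod_kh(s_k)$ for a function $h$ of one variable.

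\begin{theorem}\label{thm:pair}
Let $A$ and $X$ be independent $n\times n$ random matrices, with $A^*A$ invariant, whose squared singular values form polynomial ensembles. Then those of $AX$ form a polynomial ensemble if and only if at least one of the two ensembles is of derivative type.
\end{theorem}

\begin{proof}
Let $F$ and $F'$ be the spherical transforms of the two ensembles. By \eqref{A2}, $AX$ has transform $FF'$. If $F=C\prod_k\hat w(s_k)$, then $FF'$ has the form \eqref{A3} with the weights of $X$ convolved with $w$, and likewise with the roles exchanged. This is the known direction \cite{KK}.

Conversely, suppose that $AX$ gives a polynomial ensemble. By Lemma \ref{lem:int}, each of $F$, $F'$ and $FF'$ is analytic on $\mathcal S^n$, where $\mathcal S=\{0<\operatorname{Re}s<n-1\}$, and has the form \eqref{A3} there. For $t\in\mathcal S^4$ and $\sigma\in\mathcal S^{n-2}$ write $F_{ij}=F(t_i,t_j,\sigma)$ and
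\begin{gather*}
\alpha=F_{12}F_{34},\qquad\beta=F_{14}F_{23},\qquad\gamma=F_{13}F_{24},\\
p=(t_2-t_1)(t_4-t_3),\qquad q=(t_4-t_1)(t_3-t_2).
\end{gather*}
Then $p+q=(t_3-t_1)(t_4-t_2)$. Define $\alpha',\beta',\gamma'$ from $F'$ in the same way. The three-term Pl\"ucker relations for the three determinants read
\[
p\alpha+q\beta=(p+q)\gamma,\qquad p\alpha'+q\beta'=(p+q)\gamma',\qquad p\alpha\alpha'+q\beta\beta'=(p+q)\gamma\gamma' .
\]
Multiply the third by $p+q$ and subtract the product of the first two. The result is
\[
pq\,(\alpha-\beta)(\alpha'-\beta')=0 .
\]
These are analytic functions on a connected domain, so one of the last two factors vanishes identically. Say $\alpha=\beta$. Near $\mathbf a$ we have $F\ne0$, and applying $\partial_{t_1}\partial_{t_2}\log$ to $\alpha=\beta$ gives $\partial_1\partial_2\log F=0$. By symmetry all mixed second derivatives of $\log F$ vanish. Hence $F(s)=F(\mathbf a)^{1-n}\prod_kF(s_k,a,\dots,a)$ near $\mathbf a$, and by analyticity on all of $\mathcal S^n$.
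\end{proof}

One might expect that among any number of factors, all but one must be of derivative type. This is false.

\begin{proposition}\label{prop:three}
For every $n\ge2$ there are three independent bi-unitarily invariant $n\times n$ matrices whose squared singular values form polynomial ensembles, none of derivative type, such that those of their product form a polynomial ensemble.
\end{proposition}

\begin{proof}
Let $(P_m,Q_m)$, for $m=1,2,3,4$, be the pairs of polynomials
\[
(z^2,1),\qquad(z^2+1,z),\qquad(z^2-1,z),\qquad(z^4+1,z^2).
\]
Then
\[
\det\big[P_m(z_j)^{k-1}Q_m(z_j)^{n-k}\big]=\Delta(z)\prod_{i<j}B_m(z_i,z_j),
\]
with $B_1=z+z'$, $B_2=zz'-1$, $B_3=zz'+1$ and $B_4=B_1B_2B_3$. Let $w(x)=(1+x)^{-n-1}$. For $m\le3$ take the weights
\[
f_k=(P_m^{k-1}Q_m^{n-k})(\tfrac12+\varepsilon\mathcal D)\,w .
\]

We check positivity. With $\tau=x/(1+x)$, the function $\mathcal D^kw/w$ is a polynomial in $\tau$ of exact degree $k$. So $\det[\mathcal D^{k-1}w(x_j)]=c\,\Delta(\tau)\prod_jw(x_j)$ with $c\neq0$. A symmetric polynomial in the operators $\mathcal D_{x_j}$ multiplies this function by a polynomial in $\tau$, because antisymmetric polynomials are divisible by $\Delta(\tau)$. Therefore, with $N=\binom n2$,
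\[
\det[f_k(x_j)]=c\,\varepsilon^N\Delta(\tau)\prod_jw(x_j)\,\big(B_m(\tfrac12,\tfrac12)^N+O(\varepsilon)\big)
\]
uniformly in $\tau\in[0,1]^n$. For small $\varepsilon>0$ the function $\Delta(x)\det[f_k(x_j)]$ thus has constant sign and defines a polynomial ensemble.

Its transform is proportional to $\prod_j\hat w(s_j)\prod_{i<j}B_m(z_i,z_j)$, where $z_j=\frac12+\varepsilon s_j$. It is not of derivative type, since $\partial_z\partial_{z'}\log B_m\not\equiv0$. The product of the three transforms has the form \eqref{A3}, with weights built in the same way from $(P_4,Q_4)$ and $w\circledast w\circledast w$.
\end{proof}

\section{Hard Edge Scaling Limit}

\subsection{Statement of the result}

Exact solvability is thus exceptional. The hard edge limit, in contrast, survives in great generality.

\begin{theorem}\label{thm:hard}
Fix $M\ge1$ and integers $\nu_0=0$ and $\nu_1,\dots,\nu_M\ge0$. Let $\xi_1,\dots,\xi_M$ be complex random variables with $\E|\xi_j-\E\xi_j|^2=1$, none of which is supported on a straight line. Let $X_1,\dots,X_M$ be independent, where $X_j$ has size $(n+\nu_j)\times(n+\nu_{j-1})$ and its entries are independent copies of $\xi_j$. Let $y_1\le\dots\le y_n$ be the squared singular values of $Y=X_M\cdots X_1$.

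Then, as $n\to\infty$, the point process $\{ny_k\}$ converges in distribution, in the vague topology on $[0,\infty)$, to the determinantal process with kernel $K_{\nu_1,\dots,\nu_M}$.
\end{theorem}

The plan is to show that a corner of $(Y^*Y)^{-1}$ of fixed size is asymptotically that of a Ginibre product, and that a large corner determines the top eigenvalues. Projecting away most columns and sampling the inverse are ideas of Tao and Vu \cite{TV}; Nguyen and Vu \cite{NV} used projection to study normal vectors. The additional work is to pass from one factor to the next, and to manage with two moments.

In the next two subsections $Z$ is a $p\times q$ matrix whose entries are independent copies of a variable $\xi$ as in the theorem. The difference $d=q-p$ is fixed, and $p\to\infty$. We put $\mu=\E\xi$ and $\theta=\E(\xi-\mu)^2$, so that $|\theta|<1$. We write $\one=(1,\dots,1)^T$, and ``whp'' means with probability tending to one. We use three known results.
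\begin{itemize}
\item If $\mu=0$, the empirical law of the singular values of $Z/\sqrt p$ tends in probability to $\pi^{-1}\sqrt{4-x^2}\,dx$ on $[0,2]$; see \cite[Theorem 3.6]{BS}.
\item A square $p\times p$ matrix of independent copies of $\xi$ is singular with probability $O(p^{-2})$; see \cite[Theorem 2.1]{TVc}.
\item A convex $1$-Lipschitz function of independent variables bounded by $K$ deviates from its median by more than $u$ with probability at most $4e^{-cu^2/K^2}$; see \cite{Tal}.
\end{itemize}

\subsection{Three lemmas on null spaces}

For a set $S$ of indices, $x_S$ denotes $x$ with the coordinates outside $S$ replaced by zero.

\begin{lemma}\label{lem:deloc}
For each $\varepsilon\in(0,1)$ there is $\delta>0$ with the following property. Let $\mathcal W\subset\C^p$ be deterministic subspaces of bounded dimension. Then whp every unit vector $x$ with $\dist(Zx,\mathcal W)\le\delta\sqrt p$ satisfies $\|x_S\|\le\varepsilon$ for all $S$ with $|S|\le\delta q$.
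\end{lemma}

\begin{proof}
After adding $\one$ to $\mathcal W$ we may assume $\mu=0$. We first show, by an argument from \cite{TVK}, that
\begin{equation}\label{smallball}
\PP\big(\|PZy\|\le\tfrac14\sqrt m\big)\le Ce^{-cm}
\end{equation}
for every deterministic unit vector $y$ and orthogonal projection $P$ of rank $m$, with constants depending only on $\xi$.

The coordinates $\zeta_i$ of $Zy$ are i.i.d., centered and of variance one. Their squares are uniformly integrable over $y$, as one sees by splitting $\xi$ into a bounded part and a part that is small in $L^2$. Choose $K\geq1$ with $\E[|\zeta_1|^2;|\zeta_1|>K]\le1/100$, and let $J=\{i:|\zeta_i|\le K\}$. By Hoeffding's inequality, $\sum_{i\in J}P_{ii}\ge m/2$ outside an event of probability $e^{-cm}$. Condition on such a set $J$ and on the $\zeta_i$ with $i\notin J$. The other coordinates are independent and bounded by $K$, with variance at least $2/3$. So the conditional mean of $\|P\zeta\|^2$ is at least $m/3$, and the concentration inequality gives \eqref{smallball}.

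Put $\eta=(\varepsilon/60)^2$ and let $\delta\le\eta$. Whp, $\|Z\|_\HS^2\le2pq$, and $ZZ^*$ has at least $\eta p/2$ eigenvalues in $[0,\eta^2p]$. We work on this event. For $|S|=k=\lfloor\delta q\rfloor$, let $B$ be $Z$ with the columns in $S$ set to zero. Let $P_S$ project onto the intersection of $\mathcal W^\perp$ with the spectral subspace of $BB^*$ for $[0,\eta^2p]$. Since $BB^*\le ZZ^*$, we have $\rank P_S\ge\eta p/3$ for large $p$. Also $\|P_SB\|\le\eta\sqrt p$.

Suppose that $x$ and $S$ violate the conclusion, and put $y=x_S/\|x_S\|$. From $Zx_S=Zx-Bx$ we get $\|P_SZy\|\le2\eta\sqrt p/\varepsilon$. As in \cite{Liv}, round the real and imaginary parts of the coordinates of $y$ to the grid $(\eta/\sqrt q)\mathbb Z$, independently and without bias. The rounded vector $y'$ is supported in $S$. It satisfies $\|y-y'\|\le1/2$, and the mean of $\|Z(y-y')\|^2$ is at most $\eta^2p$. So some grid vector $y'$ supported in $S$ has $1/2\le\|y'\|\le3/2$ and
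\[
\|P_SZy'\|\le4\eta\sqrt p/\varepsilon<\tfrac18\sqrt{\eta p/3}.
\]
For fixed $(S,y')$, the projection $P_S$ is independent of $Zy'$. By \eqref{smallball}, the probability that this inequality and the rank bound both hold is at most $Ce^{-c\eta p/3}$. A volume estimate bounds the number of pairs $(S,y')$ by $(Cq/(\eta k))^{2k}$. For small $\delta$ this is at most $e^{c\eta p/6}$, and a union bound ends the proof.
\end{proof}

The next lemma controls the constant vector, about which permutation symmetry gives no information.

\begin{lemma}\label{lem:one}
Suppose that the first $t$ columns of a random matrix $B$ are i.i.d.\ and independent of the remaining ones. Let $P$ be the projection onto $\ker B$, and let $e=(1,\dots,1,0,\dots,0)^T$ have $t$ ones. Then $\E\|Pe\|^2\le\E\rank P$.
\end{lemma}

\begin{proof}
It suffices to show that $\E P_{12}\le0$. We have $P=\lim_{\eta\downarrow0}P^\eta$, where $P^\eta=I-B^*(BB^*+\eta)^{-1}B$ lies between $0$ and $I$. Let $c_j$ be the columns of $B$, and put
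\[
S=\eta I+\sum_{j\ge3}c_jc_j^*,\qquad \kappa=[c_i^*S^{-1}c_j]_{i,j=1}^2 .
\]
The upper left $2\times2$ block of $P^\eta$ is $(I+\kappa)^{-1}$. With $\alpha_i=(1+\kappa_{ii})^{-1/2}$ and $u_i=\alpha_iS^{-1/2}c_i$, this gives
\[
-P^\eta_{12}=\frac{\alpha_1\alpha_2\,u_1^*u_2}{1-|u_1^*u_2|^2}=\sum_{m\ge0}\psi_m(c_1)^*\psi_m(c_2),
\qquad \psi_m(c_i)=\alpha_i\,u_i^{\otimes(m+1)}\otimes\bar u_i^{\otimes m}.
\]
All terms have the same argument, so the partial sums are bounded by $1$. Given $S$, the $m$th term has expectation $\|\E[\psi_m(c_1)\mid S]\|^2\ge0$. Now let $\eta\downarrow0$.
\end{proof}

The third lemma removes the effect of $\theta$. The pseudo-covariance of a centered random vector $g$ is $\E gg^T$.

\begin{lemma}\label{lem:circ}
Fix $d\ge1$ and $\vartheta<1$. Let $G$ be a $(t-d)\times t$ matrix with i.i.d.\ Gaussian columns of arbitrary mean, covariance $I$, and pseudo-covariance of norm at most $\vartheta$. The projection $P$ onto $\ker G$ satisfies $\E\Tr P\bar P\le Ct^{\vartheta^2-1}$, where $C=C(d,\vartheta)$.
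\end{lemma}

\begin{proof}
Project the columns onto a hyperplane orthogonal to their mean, and diagonalize the pseudo-covariance by Takagi's factorization. This shows that $\ker G$ is orthogonal to $t-d-1$ independent centered Gaussian vectors $g_i\in\C^t$ with $\E g_ig_i^*=I$, $\E g_ig_i^T=\theta_iI$ and $|\theta_i|\le\vartheta$.

Let $P_m$ be the projection, of rank $m$, onto the orthogonal complement of the first $t-m$ of these vectors. Put $D_m=\Tr P_m\bar P_m\le m$. If $g_i$ is the next vector and $w=P_mg_i$, then
\[
D_{m-1}=D_m-2\,\frac{w^*\bar P_mw}{\|w\|^2}+\frac{|w^Tw|^2}{\|w\|^4}.
\]
Condition on $P_m$. Moment bounds for Gaussian quadratic forms give the following estimates, in the $L^8$ norm, for $m$ larger than a constant $m_0\ge d+1$:
\begin{itemize}
\item $w^*\bar P_mw\ge0$ has mean $D_m$ and norm $O(D_m)$;
\item $w^Tw=g_i^T\bar P_mP_mg_i=\theta_iD_m+O(\sqrt{D_m})$, since $\|\bar P_mP_m\|_\HS^2=D_m$;
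\item $m/\|w\|^2=1+O(m^{-1/2})$, since $\|w\|^2$ has mean $m$ and is a sum of $2m$ independent $\chi^2_1$ variables with coefficients in $[\frac{1-\vartheta}2,1]$.
\end{itemize}
By H\"older's inequality and $D_m\le m$,
\[
\E[D_{m-1}\mid P_m]\le D_m\Big(1-\frac{2-\vartheta^2}m+Cm^{-3/2}\Big).
\]
Since $D_t=t$, we get $\E D_{m_0}\le Ct^{\vartheta^2-1}$. Finally, $P\le P_{m_0}$ implies $\Tr P\bar P\le D_{m_0}$.
\end{proof}

\subsection{Corners of the inverse}

The following proposition is the step from one factor to the next. A \emph{frame} is an ordered orthonormal set, written as an isometry.

\begin{proposition}\label{prop:key}
Fix $r\ge0$ with $r'=r+d\ge1$. Let $V$ be deterministic $p\times r$ isometries with $\|V^*\one\|=o(\sqrt p)$. Let $V'$ be a uniformly random $r'$-frame in the space $N=\{z:Zz\in\ran V\}$. Then:
\begin{enumerate}
\item[\rm(i)] $\dim N=r'$ whp.
\item[\rm(ii)] For fixed $k$, the matrix formed by the first $k$ rows of $\sqrt p\,V'$ and the $r$ rows of $V^*ZV'$ converges in law to a $(k+r)\times r'$ Ginibre matrix.
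\item[\rm(iii)] The empirical law of the rows of $\sqrt p\,V'$ converges in probability, in the Wasserstein metric $W_2$, to the standard Gaussian law on $\C^{r'}$. In particular $\|V'^*\one\|/\sqrt p\to0$ in probability.
\end{enumerate}
\end{proposition}

\begin{proof}
Note that $\dim N\ge r'$ always, and that the rows of $V'$ are exchangeable. Hence (ii) with $k=2$ gives weak convergence of the empirical law in probability. Its second moment is $r'p/q\to r'$, so (iii) follows from (ii). We introduce a large integer $t$, and always let $p\to\infty$ first and $t\to\infty$ afterwards.

\medskip\noindent\emph{Step 1: sampling.}
Apply Lemma \ref{lem:deloc} with $\mathcal W=\ran V$. It shows that the largest row norm of $V'$ tends to zero in probability. Moreover, at most $r'p/L$ rows have squared norm above $L/p$. For $L=L(\varepsilon)$ large, these rows therefore have total squared norm at most $r'\varepsilon^2$ whp.

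Let $\Phi$ consist of the first $t$ rows of $\sqrt p\,V'$. Truncation at level $L$, exchangeability, and Chebyshev's inequality for sampling without replacement give
\begin{equation}\label{sample}
t^{-1}\Phi^*\Phi-I\to0,\qquad t^{-1}\Phi^T\Phi-V'^TV'\to0\qquad\text{in probability.}
\end{equation}

\medskip\noindent\emph{Step 2: projection.}
Write $Z=[Z_1,Z_2]$, where $Z_1$ has $t$ columns. The matrix $Z_2$ is injective with probability $1-O(p^{-2})$. Let $U$ be a uniformly random $(t-d)$-frame in $\ker Z_2^*$. Thus $U$ is the matrix $V'$ that belongs to $Z_2^*$ and $r=0$. Put
\[
G=U^*Z_1,\qquad H=\sqrt p\,U^*V,\qquad m=\mu U^*\one .
\]
Suppose that $Z_2$ is injective. Then the equation $Z_1z_1+Z_2z_2=Vc$ has a solution $z_2$ if and only if $G\sqrt p\,z_1=Hc$, and the solution is unique. So $z\mapsto(\sqrt p\,z_1,V^*Zz)$ is an isomorphism from $N$ onto $\ker[G,-H]$.

If $[G,-H]$ also has full rank, then $\dim N=r'$ and we have a polar decomposition
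\begin{equation}\label{polar}
\begin{pmatrix}\Phi\\ V^*ZV'\end{pmatrix}=\Omega R .
\end{equation}
Here $R$ is positive definite and $\Omega$ is an orthonormal basis of $\ker[G,-H]$. This basis is uniformly distributed given the kernel, because the conditional law of $V'$ is invariant under right multiplication by unitary matrices.

Lemma \ref{lem:one} applied to $Z_2^*$ gives $\E\|U^*\one\|^2\le t-d+o(1)$, so $m$ is tight. Given $Z_2$ and $U$, the columns of $G$ are i.i.d.\ with mean $m$, covariance $I$ and pseudo-covariance $\theta U^*\bar U$. By Step 1 the largest row norm of $U$ tends to zero. So Lindeberg's theorem applies, and these columns are conditionally asymptotically Gaussian.

\medskip\noindent\emph{Step 3: $G$ is asymptotically circular.}
Suppose first that $r=0$. For fixed $t$, every subsequential limit of $G$ is a mixture of matrices as in Lemma \ref{lem:circ} with $\vartheta=|\theta|$, and has full rank almost surely. Since $\|\Omega^T\Omega\|_\HS^2=\Tr P\bar P$, that lemma gives $\Omega^T\Omega\to0$. As $\Phi=\Omega R$ and $R^2=\Phi^*\Phi$, \eqref{sample} yields $V'^TV'\to0$ in probability.

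For any $r$ we may apply this conclusion to $Z_2^*$, which gives $U^TU\to0$. Hence, for fixed $t$, the matrix $G-m\one^T$ is asymptotically Ginibre and independent of $(Z_2,U)$.

\medskip\noindent\emph{Step 4: conclusion, assuming that}
\begin{equation}\label{star}
H\text{ is asymptotically Ginibre and independent of }m .
\end{equation}
This assumption is empty when $r=0$. Under it, each subsequential limit of $[G,-H]$ has the form $\Gamma+me^T$. Here $\Gamma$ is a $(t-d)\times(t+r)$ Ginibre matrix independent of $m$, and $e$ is as in Lemma \ref{lem:one}. This matrix has full rank almost surely, which proves (i). Along the subsequence, $\Omega$ converges in law to a uniformly random orthonormal basis $\Omega_\infty$ of its kernel.

The law of $\Omega_\infty$ is invariant under the unitary maps that fix $e$. With $b=\Omega_\infty^*e/\sqrt t$ we may therefore write
\[
\Omega_\infty=t^{-1/2}e\,b^*+\Omega_0(I-bb^*)^{1/2},
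\]
where $\Omega_0$ is a Haar distributed frame in $e^\perp$. Lemma \ref{lem:one}, applied given $m$, yields $\E\|b\|^2\le r'/t$. So, as $t\to\infty$, the first $k$ and the last $r$ rows of $\sqrt t\,\Omega_\infty$ converge to a Ginibre matrix.

In particular the first $t$ rows $\Omega_1$ of $\Omega$ satisfy $\Omega_1^*\Omega_1\to I$. Since $\Phi^*\Phi=R\,\Omega_1^*\Omega_1R$, \eqref{sample} gives $R/\sqrt t\to I$. Now \eqref{polar} proves (ii), because the matrix in (ii) does not depend on $t$. The proposition is thus established for $r=0$.

\medskip\noindent\emph{Step 5: proof of \eqref{star}.}
We use a transport argument; a similar one, for signed permutations and symmetric entries, appears in \cite{Hag}. Fix $t$, and let $\Gamma$ be an independent $p\times(t-d)$ Ginibre matrix. The case $r=0$ of (iii) applies to $U$. So the empirical laws of the rows of $\sqrt p\,U$ and of $\Gamma$ are at $W_2$ distance tending to zero. By Birkhoff's theorem there is a permutation matrix $\pi=\pi(U,\Gamma)$ such that
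\[
E=\sqrt p\,U-\pi\Gamma\qquad\text{satisfies}\qquad\|E\|_\HS^2/p\to0\text{ in probability.}
\]
Moreover $\one^*E/\sqrt p=\one^*U-\one^*\Gamma/\sqrt p$ is tight, by Step 2. If $\sigma$ is an independent uniform permutation matrix, then
\[
\E_\sigma\|V^*\sigma E\|_\HS^2\le\frac{\|V^*\one\|^2\,\|\one^*E\|^2}{p^2}+\frac{r\|E\|_\HS^2}{p-1}\longrightarrow0
\]
in probability. By exchangeability, $(\sqrt p\,V^*U,\one^*U)$ has the same law as
\[
(V^*\sigma\pi\Gamma+V^*\sigma E,\ \one^*U).
\]
Since $\sigma\pi$ is uniform and independent of $(U,\Gamma)$, the matrix $V^*\sigma\pi\Gamma$ is Ginibre and independent of $U$. This proves \eqref{star}.
\end{proof}

Let $T^{(s)}$ denote a product of independent Ginibre matrices of sizes $(s+\nu_j)\times(s+\nu_{j-1})$, $j=M,\dots,1$, and put $\mathcal C_s=(T^{(s)*}T^{(s)})^{-1}$.

\begin{proposition}\label{prop:corner}
Under the assumptions of Theorem \ref{thm:hard}, $Y$ is injective whp. For each fixed $s\ge1$, the upper left $s\times s$ corner of $(Y^*Y)^{-1}$ converges in law to $\mathcal C_s$.
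\end{proposition}

\begin{proof}
Let $V_0$ consist of the first $s$ columns of $I_n$. Inductively, let $V_j$ be a uniformly random $(s+\nu_j)$-frame in $\{z:X_j^*z\in\ran V_{j-1}\}$, and put $T_j=V_j^*X_jV_{j-1}$.

Proposition \ref{prop:key} holds for every admissible sequence $V$. It therefore holds uniformly over $\|V^*\one\|\le\varepsilon_p\sqrt p$, for any given $\varepsilon_p\to0$. We apply it to $Z=X_j^*$ and $V=V_{j-1}$, conditionally on the earlier matrices and frames. Part (iii) supplies the hypothesis for the next step. By (ii), $(T_1,\dots,T_M)$ converges in law to independent Ginibre matrices.

Let $L_j=(\ran V_j)^\perp$, which has dimension $n-s$. By (i), whp $X_j$ maps $L_{j-1}$ bijectively onto $L_j$ for every $j$. Also $V_j^*X_j=T_jV_{j-1}^*$, so that $V_M^*Y=TV_0^*$ with $T=T_M\cdots T_1$. Since $T$ is injective whp, so is $Y$, and
\[
\min\{\|Yx\|^2:V_0^*x=u\}=\|Tu\|^2\qquad(u\in\C^s).
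\]
Thus $T^*T$ is the Schur complement of $Y^*Y$ on the first $s$ coordinates. This means that $V_0^*(Y^*Y)^{-1}V_0=(T^*T)^{-1}$.
\end{proof}

\subsection{Hard edge limit}

\begin{proof}[Proof of Theorem \ref{thm:hard}]
We work on the event that $Y$ is injective. Let $\lambda_k(\cdot)$ denote the $k$th largest eigenvalue, and put $\Sigma=(nY^*Y)^{-1}$, so that $\lambda_k(\Sigma)=1/(ny_k)$. Call a random variable \emph{negligible} if it tends to zero in probability when $n\to\infty$ and then $s\to\infty$. Let $C_{n,s}$ be the $s\times s$ corner of $(Y^*Y)^{-1}$. We prove by induction on $M$ that $\lambda_1(\Sigma)$ is tight and that, for each $k$,
\begin{equation}\label{goal}
\lambda_k(\Sigma)-\lambda_k(C_{n,s}/s)\quad\text{is negligible.}
\end{equation}

\medskip\noindent\emph{Step 1: the Gaussian corner.}
The matrix $\mathcal C_s$ is invariant. Given its eigenvalues, each diagonal entry therefore has mean $\tau_s=\Tr\mathcal C_s/s$ and fourth moment at most $C\tau_s^4$. By the Paley--Zygmund inequality,
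\[
\PP(\tau_s>2K)\le C\,\PP((\mathcal C_s)_{11}>K).
\]
The law of $(\mathcal C_s)_{11}$ does not depend on $s$, by Proposition \ref{prop:corner}. So $\tau_s$ is tight. The fourth moment bound and a union bound then give
\begin{equation}\label{maxdiag}
\PP\big(\max_i(\mathcal C_s)_{ii}>s^{1/3}\big)\to0\qquad\text{as }s\to\infty .
\end{equation}

\medskip\noindent\emph{Step 2: sampling.}
Let $b_1,\dots,b_n$ be the columns of $(Y^*Y)^{-1/2}$. Then $\Sigma=n^{-1}\sum_ib_ib_i^*$, and $C_{n,s}$ has the same nonzero eigenvalues as $\sum_{i\le s}b_ib_i^*$. Put
\[
J=\{i:\|b_i\|^2\le s^{1/3}\},\qquad\Sigma'=\frac1n\sum_{i\in J}b_ib_i^* .
\]
The columns of $Y$ are exchangeable, so the indices $1,\dots,s$ may be treated as a uniformly random sample. Hence
\[
\E\Big\|\frac1s\sum_{i\le s,\ i\in J}b_ib_i^*-\Sigma'\Big\|_\HS^2\le\frac{s^{2/3}}s .
\]
The numbers $\|b_i\|^2$ are the diagonal entries of $(Y^*Y)^{-1}$. By Proposition \ref{prop:corner} and \eqref{maxdiag}, the probability that $\{1,\dots,s\}\not\subset J$ tends to zero in the iterated limit. So both $\lambda_k(C_{n,s}/s)-\lambda_k(\Sigma')$ and $|J^c|/n$ are negligible. Also $\lambda_1(\Sigma')$ is bounded in probability in the iterated limit, because $\lambda_1(\mathcal C_s/s)\le\tau_s$.

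\medskip\noindent\emph{Step 3: removing the truncation.}
Let $\Pi$ be the coordinate projection onto $J$. Then $\Sigma'\le\Sigma$, and $\Sigma'$ has the same eigenvalues as $\Pi\Sigma\Pi$. Fix $\varepsilon\in(0,1)$ and suppose that $\lambda_k(\Sigma)\ge\varepsilon$. Let $\mathcal E$ be the span of the top $k$ eigenvectors of $\Sigma$. Every unit vector $x\in\mathcal E$ has $\|Yx\|\le(\varepsilon n)^{-1/2}$.

If $M=1$, put $\mathcal W=\{0\}$. If $M\ge2$, let $Y'=X_M\cdots X_2$. The first $n$ columns of $Y'$ form a product of the same kind with $M-1$ factors. By induction, its least squared singular value exceeds $n^{-3/2}$ whp. So whp the spectral subspace $\mathcal W$ of $Y'^*Y'$ for $[0,n^{-3/2})$ has dimension at most $\nu_1$. This subspace is independent of $X_1$. In both cases, every unit vector $x\in\mathcal E$ satisfies
\[
\dist(X_1x,\mathcal W)\le n^{3/4}\|Yx\|=o(\sqrt n).
\]
Apply Lemma \ref{lem:deloc} to $X_1$, conditionally on $\mathcal W$. Since $|J^c|/n$ is negligible, we get $\|\Pi x\|^2\ge1-\varepsilon^2$ for all unit $x\in\mathcal E$, outside an event whose probability tends to zero in the iterated limit. From $\Pi\Sigma\Pi\ge\lambda_k(\Sigma)\,\Pi P_{\mathcal E}\Pi$, where $P_{\mathcal E}$ projects onto $\mathcal E$, we then obtain $\lambda_k(\Sigma')\ge(1-\varepsilon^2)\lambda_k(\Sigma)$. So, outside that event and whatever the size of $\lambda_k(\Sigma)$,
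\[
\lambda_k(\Sigma')\le\lambda_k(\Sigma)\le\max\Big\{\varepsilon,\frac{\lambda_k(\Sigma')}{1-\varepsilon^2}\Big\}.
\]
Together with Step 2, this proves \eqref{goal} and the tightness of $\lambda_1(\Sigma)$. The induction is complete.

\medskip\noindent\emph{Step 4: the limit.}
Fix $k$. By \eqref{goal} and Proposition \ref{prop:corner}, the Prokhorov distance between the laws of $(\lambda_i(\Sigma))_{i\le k}$ and $(\lambda_i(\mathcal C_s/s))_{i\le k}$ tends to zero when $n\to\infty$ and then $s\to\infty$. So the second sequence of laws is Cauchy, and both sequences converge to the same limit.

The numbers $1/\lambda_i(\mathcal C_s/s)$ are $s$ times the squared singular values of $T^{(s)}$. By \eqref{KZ} they converge, as a point process on $(0,\infty)$, to the determinantal process with kernel $K_{\nu_1,\dots,\nu_M}$. Tightness of $\lambda_1$ shows that no points escape to the origin. The theorem follows.
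\end{proof}

\begin{remark}
If all $\xi_j$ are real, the same proof works with real frames and real Ginibre matrices; Lemma \ref{lem:circ} and Step 3 of Proposition \ref{prop:key} are then not needed. It shows that $(1/(ny_i))_{i\le k}$ converges in law, and that the limit is the same as for real Gaussian entries. For $M=1$ and $\nu_1=0$ the real and complex limits differ \cite{Ede}. So the condition that the entries do not lie on a line cannot be dropped from Theorem \ref{thm:hard}.
\end{remark}

\appendix
\section{Spherical functions}

The following facts are standard; see \cite[Chapter IV]{Hel} and \cite[Section 2.2]{KK}, where the parameter $s$ is shifted. Let $W$ be positive definite with eigenvalues $x$, let $dU$ be the Haar probability measure on $U(n)$, and put $c_n=\prod_{j=0}^{n-1}j!$. The Gelfand--Naimark formula reads
\begin{equation}\label{A1}
\varphi_s(W)=\varphi_s(x):=\int\prod_{k=1}^n\pi_k(U^*WU)^{s_k-(n-k)}\,dU=c_n\frac{\det[x_j^{s_k}]}{\Delta(x)\Delta(s)} .
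\end{equation}
This function is symmetric in $s$ and equals $1$ at $s_k=n-k$. By the Cauchy--Schwarz inequality, $|\varphi_s|\le\varphi_{\mathbf a}\le1$ for $s\in\mathcal L^n$. For positive definite $D$ we have the product formula
\begin{equation}\label{A2}
\int\varphi_s(D^{1/2}U^*WUD^{1/2})\,dU=\varphi_s(D)\varphi_s(W).
\end{equation}

A finite symmetric signed measure on $(0,\infty)^n$ is determined by its \emph{spherical transform}, the integral of $\varphi_s$ for $s\in\mathcal L^n$. (The case of measures follows from that of integrable functions by convolution with an approximate identity.) By the Andr\'eief identity, the transform of \eqref{PE} is
\begin{equation}\label{A3}
\frac{n!\,c_n}{Z_n}\,\frac{\det[\hat f_k(s_j)]}{\Delta(s)} .
\end{equation}
The moments needed for this formula exist automatically.

\begin{lemma}\label{lem:int}
The weights of any polynomial ensemble satisfy $\int_0^\infty(1+x)^{n-1}|f_k(x)|\,dx<\infty$. Hence \eqref{A3} is analytic for $0<\operatorname{Re}s_j<n-1$.
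\end{lemma}

\begin{proof}
Expand the determinant in \eqref{PE} along its first row. By Fubini's theorem, for almost every $x'=(x_2,\dots,x_n)$ the function
\[
x\mapsto\prod_{j\ge2}(x-x_j)\sum_kc_k(x')f_k(x)
\]
is integrable, where $c(x')$ is the vector of cofactors. The weights are linearly independent modulo null sets, so the vectors $c(x')$ span $\R^n$ as $x'$ ranges over any set of full measure.

Given $x_0\in[0,\infty]$, choose $n$ such points $x'$ with no coordinate equal to $x_0$ and with independent vectors $c(x')$. It follows that each $(1+x)^{n-1}f_k(x)$ is integrable near $x_0$. Compactness of $[0,\infty]$ completes the proof.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AI} G. Akemann and J. R. Ipsen, Recent exact and asymptotic results for products of independent random matrices, arXiv:1502.01667.
\bibitem{AIK} G. Akemann, J. R. Ipsen and M. Kieburg, Products of rectangular random matrices: singular values and progressive scattering, Phys. Rev. E 88 (2013), 052118.
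\bibitem{BS} Z. Bai and J. W. Silverstein, \emph{Spectral Analysis of Large Dimensional Random Matrices}, 2nd ed., Springer, 2010.
\bibitem{Ede} A. Edelman, Eigenvalues and condition numbers of random matrices, SIAM J. Matrix Anal. Appl. 9 (1988), 543--560.
\bibitem{FKK} Y.-P. F\"orster, M. Kieburg and H. K\"osters, Polynomial ensembles and P\'olya frequency functions, arXiv:1710.08794.
\bibitem{Hag} C. E. H\"aggblom, Ultra-hard-edge universality under deterministic preconditioning, arXiv:2610.31143.
\bibitem{Hel} S. Helgason, \emph{Groups and Geometric Analysis}, Amer. Math. Soc., 2000.
\bibitem{Kie} M. Kieburg, Products of complex rectangular and Hermitian random matrices, arXiv:1908.09408.
\bibitem{KK} M. Kieburg and H. K\"osters, Products of random matrices from polynomial ensembles, arXiv:1601.03724.
\bibitem{KKS} M. Kieburg, A. B. J. Kuijlaars and D. Stivigny, Singular value statistics of matrix products with truncated unitary matrices, Int. Math. Res. Not. (2016), 3392--3424.
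\bibitem{KOV} P. Kopel, S. O'Rourke and V. Vu, Random matrix products: universality and least singular values, arXiv:1802.03004.
\bibitem{KS} A. B. J. Kuijlaars and D. Stivigny, Singular values of products of random matrices and polynomial ensembles, Random Matrices Theory Appl. 3 (2014), 1450011.
\bibitem{KZ} A. B. J. Kuijlaars and L. Zhang, Singular values of products of Ginibre random matrices, multiple orthogonal polynomials and hard edge scaling limits, Comm. Math. Phys. 332 (2014), 759--781.
\bibitem{Liv} G. V. Livshyts, The smallest singular value of heavy-tailed not necessarily i.i.d.\ random matrices via random rounding, J. Anal. Math. 145 (2021), 257--306.
\bibitem{NV} H. H. Nguyen and V. Vu, Normal vector of a random hyperplane, Int. Math. Res. Not. (2018), 1754--1778.
\bibitem{Tal} M. Talagrand, Concentration of measure and isoperimetric inequalities in product spaces, Publ. Math. IH\'ES 81 (1995), 73--205.
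\bibitem{TVc} T. Tao and V. Vu, Random matrices: the circular law, Commun. Contemp. Math. 10 (2008), 261--307.
\bibitem{TV} T. Tao and V. Vu, Random matrices: the distribution of the smallest singular values, Geom. Funct. Anal. 20 (2010), 260--297.
\bibitem{TVK} T. Tao and V. Vu, with an appendix by M. Krishnapur, Random matrices: universality of ESDs and the circular law, Ann. Probab. 38 (2010), 2023--2065.
\bibitem{Wes} R. Westwick, Linear transformations on Grassmann spaces, Pacific J. Math. 14 (1964), 1123--1127.
\end{thebibliography}

\end{document}
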